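\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cl}{cl}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PP}{\textsf{P}}
\newcommand{\RM}{\textsc{Robust Matroid}}

\newcommand{\problembox}[3]{%
\par\addvspace{.5\baselineskip}\noindent
\begin{tabularx}{\linewidth}{|@{\hspace{5pt}}l@{\hspace{5pt}}X}
\multicolumn{2}{@{}l}{#1}\\
\textbf{Given:} & #2\\
\textbf{Task:} & #3
\end{tabularx}\par\addvspace{.5\baselineskip}}

\title{Robust Matroids with Commitment when Deletions Exceed Recourse}
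\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the robust matroid problem with commitment, we choose an independent set of a weighted matroid, an adversary deletes up to $k$ elements, and we may then add up to $\ell$ elements while keeping all survivors. Hommelsheim, Megow, Muluk and Peis proved that a maximum-weight basis is optimal if $k\le\ell$, and they left the case $k>\ell$ open. We resolve this case. For $k>\ell\ge1$, a maximum-weight basis is a $k/\ell$-approximation, and for every fixed ratio $k/\ell$ no algorithm with subexponentially many independence queries does better. For every fixed pair $k>\ell\ge1$, the problem is strongly \NP-hard in graphic matroids, but it has a polynomial-time approximation scheme whenever $k-\ell$ is constant. For arbitrary $k$ and $\ell$ we give an $O(\sqrt k)$-approximation. For every fixed $\ell\ge1$, the exponent $1/2$ is optimal unless $\PP=\NP$, and the exact problem is $\Sigma_2^p$-complete.
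\end{abstract}

\section{Introduction}

Recoverable robustness~\cite{LLMS} models planning in two stages: a solution is fixed, a scenario is revealed, and the solution is repaired with limited effort. When the first stage consists of promises, such as confirmed bookings, the repair must not withdraw any of them. Hommelsheim, Megow, Muluk and Peis~\cite{HMMP} formalized this requirement as \emph{recoverable robust optimization with commitment}. Their central result concerns matroids and assumes that the planner can add at least as many elements as may fail. We study the problem without this assumption.

\paragraph{Robust Matroid.}
Let $\M=(E,\I)$ be a matroid with weights $w\colon E\to\mathbb{Q}_{\ge0}$, and let $k,\ell\ge0$ be integers. We pick a \emph{first-stage solution} $S\in\I$, after which an adversary deletes a set $F\subseteq E$ of at most $k$ elements. A \emph{second-stage solution} for $(S,F)$ is a set $I\in\I$ with
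\[
S\setminus F\subseteq I\subseteq E\setminus F\qquad\text{and}\qquad |I\setminus S|\le\ell .
\]
We write $\val(S,F)$ for the largest weight of such a set, and we put
\[
\val(S)=\min_{|F|\le k}\val(S,F),\qquad \OPT=\max_{S\in\I}\val(S).
\]

\problembox{$(k,\ell)$-\RM}{A matroid $\M=(E,\I)$ and weights $w\colon E\to\mathbb{Q}_{\ge0}$.}{Find $S\in\I$ maximizing $\val(S)$.}

The decision version asks whether $\OPT\ge\tau$ for a given number $\tau$. An \emph{$\alpha$-approximation} is a set $S\in\I$ with $\val(S)\ge\OPT/\alpha$.

By \cite[Theorem~3.2]{HMMP}, every maximum-weight basis is optimal if $k\le\ell$. The same paper shows that this fails for $(k,\ell)=(2,1)$ and asks whether the problem is polynomial-time solvable for $k>\ell$. The next example shows that it can pay to hold the best elements in reserve.

\begin{example}\label{ex:uniform}
Let $k>\ell\ge1$. There are $k$ seats, $k$ premium customers of weight $k$, and $k$ regular customers of weight $1$; the matroid is uniform of rank $k$. If we book the premium customers and they all cancel, we end with weight $\ell$. Suppose we book the regular customers instead. If none of them cancels, we have weight $k$. Otherwise a seat is free and some premium customer is still available, so we again reach weight at least $k$.
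\end{example}

\paragraph{The Adversary Problem.}
The value $\val(S,F)$ can be computed greedily, so $\val(S)$ can be computed in polynomial time for constant $k$. In general, computing $\val(S)$ includes matroid interdiction and is \NP-hard; see~\cite{HMMP}. An algorithm therefore cannot simply compare two candidate solutions, and one of our lower bounds exploits this.

\paragraph{Bounded-Regret Problem.}
For $k=\ell=1$, the \emph{regret} of $S$ at an element $f$ is $w(S)-\val(S,\{f\})$. The bounded-regret problem asks for a heaviest independent set whose regret is at most a given number $\lambda$ at every element. Its complexity for matroids is a second open question of~\cite{HMMP}.

\subsection{Our Contribution}

We classify all pairs $(k,\ell)$ as polynomial-time solvable or \NP-hard, and we give matching bounds on the approximability in terms of each of $k/\ell$, $k-\ell$ and $k$. Table~\ref{tab:results} lists the results. The algorithms need only an independence oracle. All bounds that rest on a complexity assumption hold already for graphic matroids.

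\begin{table}[ht]
\centering
\begin{tabular}{l|ll}
\toprule
Budgets & Algorithm & Lower bound\\
\midrule
$k\le\ell$ \cite{HMMP}, or $\ell=0$ & exact (greedy) & \\
$k/\ell>1$ fixed & factor $k/\ell$ (greedy) & no smaller constant factor\\
$k>\ell$ both fixed, or $k-\ell\ge1$ fixed & approximation scheme & strongly \NP-hard\\
$k$ arbitrary, $\ell$ fixed or arbitrary & factor $14\sqrt k$ & $\Sigma_2^p$-complete; no factor $k^{1/2-\varepsilon}$\\
\bottomrule
\end{tabular}
\caption{Results for $(k,\ell)$-\RM. The last three rows assume $\ell\ge1$.}
\label{tab:results}
\end{table}

\paragraph{A Fixed Ratio of Budgets.}
A short argument shows that a maximum-weight basis is a $\max\{1,k/\ell\}$-approximation for all $\ell\ge1$ (Theorem~\ref{thm:greedy}), which contains the theorem of~\cite{HMMP}. Our main result is that this guarantee cannot be improved by \emph{any} efficient algorithm, for any fixed ratio $k/\ell>1$ (Theorem~\ref{thm:optimal}). The bound is unconditional in the oracle model. For graphic matroids it holds unless \textsc{3-SAT} on $\nu$ variables can be solved in time $O(2^{\nu^{1-\delta}})$ for some $\delta>0$. In this sense the greedy algorithm remains the best possible algorithm after it has ceased to be exact.

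\paragraph{Constant Budgets.}
For every fixed pair $k>\ell\ge1$ the problem is strongly \NP-hard, even in graphic matroids with weights $1$, $2$ and $3$ (Theorem~\ref{thm:dichotomy}). This answers the first question of~\cite{HMMP}. The same graph shows that the bounded-regret problem is \NP-hard (Corollary~\ref{cor:regret}), which answers the second. We complement this with an approximation scheme that runs in polynomial time whenever $k-\ell$ is constant (Theorem~\ref{thm:ptas}).

\paragraph{Many Deletions.}
If $k$ is much larger than $\ell$, the factor $k/\ell$ can be beaten. We give a $14\sqrt k$-approximation (Theorem~\ref{thm:sqrt}), which commits to the dense part of the heavy elements and holds the others in reserve. For every fixed $\ell\ge1$, a factor $k^{1/2-\varepsilon}$ is \NP-hard to achieve (Theorem~\ref{thm:sqrthard}), and the decision version is $\Sigma_2^p$-complete (Theorem~\ref{thm:sigma}).

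\subsection{Further Related Work}

The work closest to~\cite{HMMP} is by M\"unch, Raach and de Vries~\cite{MRV}. They study commitment for monotone submodular objectives under a cardinality constraint and prove that a greedy algorithm is optimal for $\mathrm{M}^\natural$-concave functions. In their model every deleted element of the solution may be replaced, which corresponds to $\ell\ge k$. We know of no earlier algorithmic or hardness result for $(k,\ell)$-\RM\ with $k>\ell\ge1$.

Without commitment, recoverable robust spanning trees and matroid bases under interval costs can be computed in polynomial time~\cite{HKZ,LPT}. Beck, B\"using and Ljubi\'c~\cite{BBL} consider a recourse that removes elements instead of adding them. Gr\"une and Wulf~\cite{GW} prove $\Sigma_3^p$-completeness for the recoverable robust versions of many \NP-hard problems. In our setting the nominal problem and the recourse are both easy.

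Interdiction of spanning trees and matroid bases is studied in~\cite{FS,WF}. Fault-tolerant bases~\cite{BFGM} and preservers~\cite{DK} protect against deletions by selecting redundant elements, whereas our first-stage solution has to be independent. Our lower bounds for a fixed ratio use a construction of Svitkina and Fleischer~\cite{SF} and a theorem of Manurangsi~\cite{Man}.

\section{Preliminaries}

We refer to~\cite{Sch} for matroid theory. We write $n=|E|$, and $r$ and $\cl$ denote the rank function and the closure. Restriction, deletion and contraction are denoted by $\M|X$, $\M\setminus X$ and $\M/X$. Loops affect neither player, so we assume that there are none. Graphs may have parallel edges unless they are called simple.

The \emph{greedy algorithm} scans $E$ in an order of non-increasing weight and selects each element that is not spanned by its predecessors. It returns a maximum-weight basis. Every maximum-weight basis $B$ arises in this way, by breaking ties in favor of $B$. We also use Gale's theorem~\cite{Gale}: the $j$-th heaviest element of $B$ weighs at least as much as the $j$-th heaviest element of any independent set.

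A \emph{greedy completion} of $S\in\I$ is a basis obtained from $S$ by repeatedly adding a heaviest element that is not yet spanned. By the following lemma, we may always assume that a first-stage solution is a basis.

\begin{lemma}\label{lem:complete}
Let $S'$ be a greedy completion of $S$ that adds $p$ elements, each of weight at least $\theta\ge0$. Then, for every $F$ with $|F|\le k$,
\[
\val(S',F)\ge\val(S,F)+\theta\cdot\max\{0,\,p-k-\ell\}.
\]
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_p$ be the added elements in order, and let $S_i=S\cup\{e_1,\dots,e_i\}$. Start with an optimal second-stage solution $I_0$ for $(S,F)$. We turn a second-stage solution $I_{i-1}$ for $(S_{i-1},F)$ into a second-stage solution $I_i$ for $(S_i,F)$ as follows.
\begin{enumerate}
\item If $e_i\in F$ or $e_i\in I_{i-1}$, let $I_i=I_{i-1}$.
\item Otherwise, if $I_{i-1}+e_i$ contains a circuit $C$, choose $g\in C-e_i$ outside $\cl(S_{i-1})$. Such an element exists because $e_i\notin\cl(S_{i-1})$, and $w(g)\le w(e_i)$ by the choice of $e_i$. Let $I_i=I_{i-1}-g+e_i$.
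\item Otherwise, let $I_i=I_{i-1}+e_i$.
\end{enumerate}
The weight never decreases, and $|I_i\setminus S_i|$ never increases. At most $k$ steps have $e_i\in F$. Every other step of the first two kinds decreases $|I_i\setminus S_i|$, so there are at most $\ell$ of them. Each remaining step gains at least $\theta$.
\end{proof}

\section{Robust Matroid with a Fixed Ratio of Budgets}

We first analyze a maximum-weight basis for all $k$ and $\ell$. We then show that its guarantee is best possible.

\subsection{The Greedy Algorithm}

The following standard fact is the iterated form of \cite[Lemma~3.1]{HMMP}.

\begin{lemma}\label{lem:survive}
If $B$ is a maximum-weight basis of $\M$ and $F\subseteq E$, then $B\setminus F$ is contained in a maximum-weight basis $B_F$ of $\M\setminus F$.
\end{lemma}

\begin{proof}
Run the greedy algorithm on $\M\setminus F$ in an order that produces $B$ on $\M$. An element of $B$ is not spanned by its predecessors in $E$. Hence it is not spanned by its predecessors in $E\setminus F$.
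\end{proof}

\begin{theorem}\label{thm:greedy}
Let $B$ be a maximum-weight basis. If $k\le\ell$ or $\ell=0$, then $B$ is optimal for $(k,\ell)$-\RM. If $k>\ell\ge1$, then $\val(B)\ge\frac{\ell}{k}\OPT$.
\end{theorem}

\begin{proof}
If $\ell=0$, then $\val(S)$ is the weight of $S$ without its $k$ heaviest elements, and the claim follows from Gale's theorem.

Let $\ell\ge1$ and $|F|\le k$. Every second-stage solution for $F$ is independent in $\M\setminus F$, so $\OPT\le w(B_F)$. Moreover, $|B_F\setminus B|\le|B\cap F|\le k$. If $k\le\ell$, then $B_F$ is a second-stage solution for $(B,F)$. Otherwise, we add to $B\setminus F$ the $\ell$ heaviest elements of $B_F\setminus B$, or all of them if there are fewer. This gives weight at least $w(B\setminus F)+\frac{\ell}{k}w(B_F\setminus B)\ge\frac{\ell}{k}w(B_F)$.
\end{proof}

Example~\ref{ex:uniform} shows that this analysis is tight for every pair $k>\ell\ge1$.

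\subsection{No Efficient Algorithm Beats the Greedy Algorithm}

Following~\cite{Man}, we call \emph{Almost-ETH} the hypothesis that, for every $\delta>0$, \textsc{3-SAT} on $\nu$ variables cannot be solved in time $O(2^{\nu^{1-\delta}})$.

\begin{theorem}\label{thm:optimal}
Fix rational numbers $1\le\alpha<\rho$, and consider the instances of $(k,\ell)$-\RM\ with $k=\rho\ell$.
\begin{enumerate}
\item[(a)] Every algorithm that returns an $\alpha$-approximation with probability at least $2/3$ makes $2^{\Omega(n)}$ independence queries in the worst case, for infinitely many $n$.
\item[(b)] Under Almost-ETH, no polynomial-time algorithm returns an $\alpha$-approximation for all graphic matroids.
\end{enumerate}
\end{theorem}

The idea is to combine a large graph, on which the greedy algorithm loses a factor of almost $\rho$, with a small matroid that is hard to interdict. Every solution that improves on the greedy algorithm in the graph lets the adversary save a few deletions. Whether these savings matter depends on the small matroid. We make this precise with the following promise problem, where $\gamma$ is a positive integer.

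\problembox{$\gamma$-\textsc{Rank Gap}}{A matroid $\N$ on a ground set $Q$, and positive integers $x$ and $\beta\le|Q|$.}{Distinguish the \emph{dense} case, in which some $\beta$-element subset of $Q$ has rank at most $x$, from the \emph{sparse} case, in which every such subset has rank at least $\gamma x$.}

\begin{lemma}\label{lem:book}
For rational numbers $1\le\alpha<\rho$ there is a constant $\gamma$ with the following property. From an instance of $\gamma$-\textsc{Rank Gap} one can construct an instance of $(k,\ell)$-\RM\ with $k=\rho\ell$, such that any $\alpha$-approximation reveals which of the two cases holds. The matroid is the direct sum of $\N$ and a graphic matroid with $O(|Q|)$ edges. The graph, the weights and the budgets depend only on $|Q|$, $x$ and $\beta$. The construction and the decoding take polynomial time.
\end{lemma}

\begin{proof}
Choose a rational $\delta\in(0,1]$ with $\rho-2\delta>\alpha(1+2\delta)$, and let $\gamma=\lceil2\rho^2/\delta\rceil$. Put $q=|Q|$. Let $\ell$ be the smallest integer with $\ell\ge q/\delta$ for which $k=\rho\ell$ is an integer, and set
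\[
m=k-1-q+\beta,\qquad g=\delta\ell/x .
\]
Then $\beta\le q\le\delta\ell\le\ell$ and $(\rho-\delta)\ell\le m<k$. Since $\rho>2\delta$, we also have $g\le m$.

The graph has vertices $u,v,p_1,\dots,p_m$. Its \emph{heavy} edges are $h_0=uv$ and $h_i=up_i$ for $1\le i\le m$, each of weight $m$. Its \emph{light} edges are $a_i=vp_i$ for $1\le i\le m$, each of weight $1$. Every element of $Q$ has weight $g$. We prove three statements.

\emph{(i) In both cases, a basis $S$ with at least $\beta$ light edges has $\val(S)\le2m$.}
Let $J=\{i\mid a_i\in S\}$. The graph part of $S$ is a spanning tree. It consists of the edges $a_i$ with $i\in J$, the edges $h_i$ with $i\in\{1,\dots,m\}\setminus J$, and exactly one more edge, which is $h_0$ or some $h_i$ with $i\in J$. Delete $Q$ and the edges $h_i$ with $i\in\{1,\dots,m\}\setminus J$. These are at most $q+m-\beta<k$ elements. The rest of $S$ is a spanning tree on $\{u,v\}\cup\{p_i\mid i\in J\}$, so it spans all surviving heavy edges. Thus a second-stage solution consists of one heavy edge and at most $m$ light edges.

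\emph{(ii) In the sparse case, $\OPT>2\alpha m$.}
Let $S$ be the set of heavy edges, and suppose that $y$ of them survive the deletion of $F$. Then $|F\cap Q|\le k-(m+1-y)=q-\beta+y$. So $Q\setminus F$ has at least $\beta-y$ elements, and hence rank at least $\gamma x-y$. Since $q\le\ell$, we can add a basis of $Q\setminus F$. Therefore
\[
\val(S,F)\ge ym+g(\gamma x-y)\ge\gamma\delta\ell\ge2\rho k>2\alpha m .
\]

\emph{(iii) In the dense case, a basis $S$ with fewer than $\beta$ light edges has $\val(S)<\OPT/\alpha$.}
Let $X\subseteq Q$ have $\beta$ elements and rank at most $x$. Deleting all heavy edges and $Q\setminus X$ takes exactly $k$ deletions and shows that
\[
\val(S)\le\beta+\ell+gx\le(1+2\delta)\ell .
\]
Now let $S^\star$ be the set of light edges. If some heavy edge survives, it can be added to what remains of $S^\star$, which gives weight at least $m$. Otherwise at most $k-(m+1)\le q$ light edges are deleted. Hence $\OPT\ge m-q\ge(\rho-2\delta)\ell>\alpha(1+2\delta)\ell$.

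Given an $\alpha$-approximation, we compute a greedy completion, which is again an $\alpha$-approximation by Lemma~\ref{lem:complete}. By (i) and (ii), it has fewer than $\beta$ light edges in the sparse case. By (iii), it has at least $\beta$ light edges in the dense case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $\gamma$ be the constant from Lemma~\ref{lem:book}.

(a) We use the pair of rank functions of Svitkina and Fleischer~\cite[Section~4]{SF}. For an integer $x\ge1$, let $\beta=\gamma x$ and $|Q|=6\gamma^2x$. The uniform matroid $\N_0$ of rank $\beta$ on $Q$ is a sparse instance. For a $\beta$-element set $X\subseteq Q$, let $\N_X$ be the matroid whose independent sets are the sets $I$ with $|I|\le\beta$ and $|I\cap X|\le x$. It is a dense instance. The two oracles disagree on $I$ only if $|I|\le\beta$ and $|I\cap X|>x$. For a fixed set $I$ and a uniformly random $X$, this has probability at most
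\[
\binom{\beta}{x+1}\Bigl(\frac{\beta}{|Q|}\Bigr)^{x+1}
\le\Bigl(\frac{\mathrm{e}\beta^2}{(x+1)|Q|}\Bigr)^{x+1}
\le\Bigl(\frac{\mathrm{e}}{6}\Bigr)^{x+1}\le2^{-x}.
\]
Consider an algorithm with at most $t$ queries, and fix its random bits. By a union bound over its queries on $\N_0$, it behaves identically on $\N_0$ and $\N_X$ with probability at least $1-t2^{-x}$. So an algorithm that is correct with probability $2/3$ in both cases has $t\ge2^x/3$. The instance of Lemma~\ref{lem:book} has $n=\Theta(x)$ elements, and each query to it is answered with one query to $\N$. The greedy completion needs only $O(n)$ further queries. This proves (a).

(b) Manurangsi~\cite[Theorem~1]{Man} proves a statement that implies the following. Under Almost-ETH, for every constant $\eta>0$, no polynomial-time algorithm, given a simple graph and an integer $\kappa$, distinguishes graphs with a $\kappa$-clique from graphs in which every $\kappa$ vertices induce at most $\eta\binom{\kappa}{2}$ edges. We take $\eta=1/(9\gamma^2)$. We may assume that $\kappa\ge2$ and that the graph has at least $\binom{\kappa}{2}$ edges. Let $\N$ be its graphic matroid, and let $\beta=\binom{\kappa}{2}$ and $x=\kappa$.

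If there is a $\kappa$-clique, the instance is dense. Suppose that the instance is not sparse, so some $\beta$ edges have rank less than $\gamma\kappa$. These edges cover a vertex set $W$ with $\kappa\le|W|\le2\gamma\kappa$. A random $\kappa$-element subset of $W$ contains both ends of a given edge with probability at least $\kappa(\kappa-1)/(2\gamma\kappa)^2\ge1/(8\gamma^2)$. Hence some $\kappa$ vertices induce more than $\eta\binom{\kappa}{2}$ edges. Thus graphs of the second kind give sparse instances. A direct sum of graphic matroids is graphic, so Lemma~\ref{lem:book} proves (b).
\end{proof}

\section{Robust Matroid with Constant Budgets}

For fixed $k$ and $\ell$, the adversary problem is easy and the decision version lies in \NP. We show that choosing the first-stage solution is nevertheless hard in every case for which Theorem~\ref{thm:greedy} does not give an exact algorithm.

\subsection{A Complexity Dichotomy}

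\begin{theorem}\label{thm:dichotomy}
Fix $k$ and $\ell$. If $k\le\ell$ or $\ell=0$, then $(k,\ell)$-\RM\ is polynomial-time solvable. Otherwise it is \NP-complete, even for graphic matroids with weights in $\{1,2,3\}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:greedy}, we may assume $k>\ell\ge1$. We reduce from the \NP-complete problem of deciding whether a weakly connected loopless digraph $D=(V,A)$ has a Hamiltonian path from a given vertex $s$ to a given vertex $t\ne s$~\cite{GJ}. We construct a connected graph $G$ as follows.
\begin{itemize}
\item For each $v\in V$, take a path $P_v$ from $v^-$ to $v^+$ with $3k$ edges of weight $2$. We call these $N=3k|V|$ edges \emph{medium}.
\item For each arc $(u,v)\in A$, add an edge $u^+v^-$ of weight $1$.
\item For each edge so far, add $k$ parallel copies of weight $1$.
\item Add one edge $h=s^-t^+$ of weight $3$.
\end{itemize}
Let $r=|V(G)|-1$ and $\tau=r+N-(2k-\ell-2)$. The weight of a forest is its number of edges, plus its number of medium edges, plus $2$ if it contains $h$.

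Suppose first that $D$ has a Hamiltonian $s$--$t$ path. It yields a Hamiltonian $s^-$--$t^+$ path $S$ in $G$ that contains all medium edges, so $w(S)=r+N$. Let $|F|\le k$ and $j=|F\cap S|$. Every deleted edge of $S$ has a surviving parallel copy. If $j\le k-1$, we add copies of $\min\{j,\ell\}$ deleted edges. Since $\ell\le k-1$, we lose at most $2j-\min\{j,\ell\}\le2(k-1)-\ell$. If $j=k$, then $h$ survives, and we add $h$ and copies of $\ell-1$ deleted edges. Up to parallel copies, the result is a proper subset of the cycle $S+h$, so it is a forest. We lose at most $2k-3-(\ell-1)$. In both cases $\val(S,F)\ge\tau$.

Conversely, let $\val(S)\ge\tau$, where $S$ is a spanning tree by Lemma~\ref{lem:complete}. As $w(S)\ge\tau$, the tree contains at least $N-2k+\ell>k$ medium edges. If $k$ edges of $S$ are deleted, then every second-stage solution has at most $r-k+\ell$ edges.

If $h\in S$, the adversary deletes $h$ and $k-1$ medium edges of $S$. This leaves weight at most $(r-k+\ell)+(N-k+1)=\tau-1$. Hence $h\notin S$. Let $P$ be the $s^-$--$t^+$ path in $S$. If $k$ medium edges of $S$ lie outside $P$, the adversary deletes them. Then $h$ cannot be added, and the weight is at most $(r-k+\ell)+(N-k)<\tau$. So $P$ misses fewer than $2k+k$ medium edges in total.

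It follows that $P$ contains an edge of every path $P_v$. The inner vertices of $P_v$ have only two neighbors, so $P$ visits all vertices of $P_v$ consecutively. In particular, $P$ begins by going from $s^-$ to $s^+$. Whenever it leaves some $P_u$ at $u^+$, it moves to a vertex $v^-$ with $(u,v)\in A$ and continues to $v^+$. Thus $P$ defines a Hamiltonian $s$--$t$ path in $D$.
\end{proof}

All values in these instances are integers of polynomial size. So for fixed $k>\ell\ge1$ there is no fully polynomial-time approximation scheme unless $\PP=\NP$.

\begin{corollary}\label{cor:regret}
The bounded-regret problem for $k=\ell=1$ is \NP-hard, even for $\lambda=0$ and graphic matroids with weights in $\{1,2,3\}$.
\end{corollary}

\begin{proof}
Construct $G$ as above with $k=1$. If $D$ has a Hamiltonian $s$--$t$ path, the corresponding path $S$ has weight $r+N$. Each of its edges can be replaced by $h$, so all regrets are at most $0$. Conversely, let $S$ be a forest with $w(S)\ge r+N$ and all regrets at most $0$. Then $h\notin S$, since $h$ is the unique heaviest edge. Hence $S$ is a spanning tree that contains all medium edges. Only $h$ can replace a medium edge without loss, so all medium edges lie on the $s^-$--$t^+$ path in $S$. As before, this path defines a Hamiltonian $s$--$t$ path in $D$.
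\end{proof}

\subsection{An Approximation Scheme}

Up to a small loss, it suffices to depart from the greedy algorithm on an initial segment of bounded rank.

\begin{theorem}\label{thm:ptas}
For $k>\ell\ge1$ and $\varepsilon\in(0,1)$, a set $S\in\I$ with $\val(S)\ge(1-\varepsilon)\OPT$ can be computed with $n^{O((k-\ell)/\varepsilon^2)}$ oracle queries and arithmetic operations.
\end{theorem}

\begin{proof}
If $k-\ell\le\varepsilon k$, we use Theorem~\ref{thm:greedy}. So assume $k<(k-\ell)/\varepsilon$, and let $q=k+\lceil4k/\varepsilon\rceil$. We can compute $\val(S)$ for any $S$ by trying all $n^{O(k)}$ sets $F$. If $r(E)\le q$, we evaluate all bases and return the best one.

Otherwise, run the greedy algorithm, and let $B$ be its output. Let $b$ be the $(q+1)$-st selected element, let $\theta=w(b)$, and let $H$ be the set of all elements scanned before $b$. Then $r(H)=q$, and $B'=B\setminus H$ is a maximum-weight basis of $\M/H$. The elements of $H$ weigh at least $\theta$, and all others weigh at most $\theta$. Also,
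\begin{equation}\label{eq:theta}
\OPT\ge\val(B)\ge(q-k)\theta\ge4k\theta/\varepsilon .
\end{equation}
We evaluate $J\cup B'$ for every basis $J$ of $\M|H$ and return the best set. This takes $n^{O(q)}$ operations.

Let $S^\star$ be optimal. Let $J$ be a greedy completion of $S^\star\cap H$ in $\M|H$, and let $p=q-|S^\star\cap H|$. The rank of $S^\star\setminus H$ in $\M/H$ is at least $|S^\star|-q=|S^\star\setminus H|-p$. Hence
\begin{equation}\label{eq:tail}
w(S^\star\setminus H)\le w(B')+p\theta .
\end{equation}
Let $|F|\le k$, and write $\val_H$ for values in $\M|H$. Then
\begin{align*}
\val(J\cup B',F)
&\ge\val_H(J,F\cap H)+w(B')-k\theta\\
&\ge\val_H(S^\star\cap H,F\cap H)+w(S^\star\setminus H)-(2k+\ell)\theta\\
&\ge\val(S^\star,F)-(2k+2\ell)\theta .
\end{align*}
The first inequality holds because the union of $B'\setminus F$ and any independent subset of $H$ is independent. The second uses Lemma~\ref{lem:complete} in $\M|H$ and~\eqref{eq:tail}. For the third, take an optimal second-stage solution $I$ for $(S^\star,F)$. Then $I\cap H$ is a second-stage solution for $(S^\star\cap H,F\cap H)$, and $w(I\setminus H)\le w(S^\star\setminus H)+\ell\theta$. By~\eqref{eq:theta}, we obtain $\val(J\cup B')\ge\OPT-4k\theta\ge(1-\varepsilon)\OPT$.
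\end{proof}

\section{Robust Matroid with Many Deletions}

In this section $k$ is part of the input. We give an algorithm whose guarantee does not depend on $\ell$, and then prove two lower bounds that hold for every fixed $\ell\ge1$.

\subsection{An $O(\sqrt k)$-Approximation}

\begin{theorem}\label{thm:sqrt}
For all $k\ge1$ and $\ell\ge0$, a $14\sqrt k$-approximation for $(k,\ell)$-\RM\ can be computed in polynomial time.
\end{theorem}

The algorithm tests target values $v$ and calls an element heavy if it weighs at least $v$. To push the value below $v$, the adversary must delete every heavy element that the survivors do not span. We therefore commit to a basis of the densest part of the heavy elements, in the sense of the principal partition~\cite{Fuj}. A few survivors can then span only a few of the other heavy elements.

\begin{lemma}\label{lem:test}
Let $1\le\ell\le\sqrt k$ and $v>0$, and suppose that at most $k$ elements weigh at least $v$. In polynomial time we can either find $S\in\I$ with $\val(S)\ge v$, or conclude correctly that $\OPT\le7\sqrt k\,v$.
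\end{lemma}

\begin{proof}
Let $H=\{e\mid w(e)\ge v\}$ and $k'=k-|H|$. Let $A=\{a_1,a_2,\dots\}$ be a maximum-weight basis of $\M\setminus H$, listed by non-increasing weight. Put $z_i=w(a_{k'+i})$, with $z_i=0$ if this element does not exist. Against any $S$, the adversary can delete $H$ and the $k'$ heaviest elements of $S\setminus H$. By Gale's theorem,
\begin{equation}\label{eq:upper}
\OPT\le\ell v+\sum_{i\ge1}z_i .
\end{equation}

\emph{Case 1: $\sum_{i>k}z_i\ge v$.} Then $\val(A)\ge\sum_{i>k}w(a_i)\ge v$, and we return $A$.

\emph{Case 2: $i^2z_i\ge6kv$ for some $i\le k$.} Let $d=2k/i\ge2$. Using submodular function minimization~\cite{Sch}, compute a set $D\subseteq H$ that maximizes $|D|-d\,r(D)$. Comparing $D$ with $\emptyset$ gives $r(D)\le|D|/d\le i/2$. Comparing $D$ with $D\cup Y$ gives
\begin{equation}\label{eq:sparse}
|Y|\le d\bigl(r(D\cup Y)-r(D)\bigr)\le d\,r(Y)\qquad\text{for all }Y\subseteq H\setminus D.
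\end{equation}
Let $J$ be a basis of $D$. By the exchange property, there is a set $L\subseteq\{a_1,\dots,a_{k'+i}\}$ such that $S=J\cup L$ is independent and $|L|=k'+i-|J|\ge k'+i/2$. We return $S$.

Suppose that $\val(S,F)<v$ for some $F$ with $|F|\le k$. Then $T=S\setminus F$ contains no element of $H$, so $T\subseteq L$. Since $\ell\ge1$, the set $Y=H\setminus F$ is contained in $\cl(T)$. The sets $T$ and $J$ are disjoint, their union is independent, and there are no loops. Hence $\cl(T)\cap\cl(J)=\emptyset$, and in particular $Y\cap D=\emptyset$. Now \eqref{eq:sparse} gives $|Y|\le d|T|$, and
\[
k\ge|H\setminus Y|+|L\setminus T|\ge|H|+k'+\frac i2-(d+1)|T| = k+\frac i2-(d+1)|T| .
\]
Thus $|T|\ge i/(2d+2)\ge i/(3d)=i^2/(6k)$. Every element of $T$ weighs at least $z_i$, so $w(T)\ge v$. This is a contradiction.

\emph{Case 3: neither case applies.} Then $z_i\le v\min\{1,6k/i^2\}$ for all $i\le k$, and \eqref{eq:upper} yields
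\[
\OPT\le\ell v+v+v\int_0^\infty\min\{1,6k/x^2\}\,dx=\bigl(\ell+1+2\sqrt{6k}\bigr)v\le7\sqrt k\,v .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
If $\ell=0$ or $\ell>\sqrt k$, we use Theorem~\ref{thm:greedy}. Otherwise, let $\mu$ be the weight of the $(k+1)$-st heaviest element, with $\mu=0$ if $n\le k$. Deleting the $k$ heaviest elements shows that $\OPT\le n\mu$, so we may assume $\mu>0$. A maximum-weight basis $B$ satisfies $\val(B)\ge\mu$. Indeed, for $|F|\le k$, the basis $B_F$ of Lemma~\ref{lem:survive} contains an element of weight at least $\mu$, and this element lies in $B\setminus F$ or can be added to it.

We apply Lemma~\ref{lem:test} to $v=2\mu,4\mu,8\mu,\dots$ until it first reports $\OPT\le7\sqrt k\,v$. This happens after $O(\log n)$ rounds. We return the set found in the previous round, or $B$ if there was no previous round. Its value is at least $v/2$.
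\end{proof}

\subsection{The Exponent is Optimal}

\begin{theorem}\label{thm:sqrthard}
Fix $\ell\ge1$ and $\varepsilon\in(0,1/2)$. Unless $\PP=\NP$, no polynomial-time algorithm computes a $k^{1/2-\varepsilon}$-approximation for $(k,\ell)$-\RM, even for graphic matroids with two distinct weights.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-Coloring}~\cite{GJ}. Let $\Gamma=(U,A)$ be a simple graph with at least one edge, and let $s=|U|+|A|$. Choose an integer $m>(2(\ell+2)\sqrt s)^{1/(2\varepsilon)}$ of polynomial size. A \emph{block} is the following graph.
\begin{itemize}
\item It has a root $z$, and vertices $u_0,u_1,u_2,u_3$ for each $u\in U$.
\item For $u\in U$ and $j\in\{1,2,3\}$, it has an edge $zu_j$ and a path of $m$ edges from $u_0$ to $u_j$ with new inner vertices. These edges are \emph{light} and have weight $1$.
\item For $uv\in A$ and $j\in\{1,2,3\}$, it has $m$ parallel \emph{heavy} edges $u_jv_j$ of weight $m$.
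\end{itemize}
Let $G$ be the disjoint union of $m$ blocks. Its rank is $r=m(3m+1)|U|$, and its set $H$ of heavy edges has size $3m^2|A|$. We set $k=|H|+r-m\le4sm^2$. By the choice of $m$,
\begin{equation}\label{eq:gap}
k^{1/2-\varepsilon}\le2\sqrt s\,m^{1-2\varepsilon}<\frac{m}{\ell+2}.
\end{equation}

Suppose that $\chi\colon U\to\{1,2,3\}$ is a proper coloring. Let $S$ contain, in every block, all paths and the edges $zu_{\chi(u)}$. Then $S$ is a basis. For every heavy edge $u_jv_j$, at least one of $u$ and $v$ does not have color $j$. So the path in $S$ between $u_j$ and $v_j$ has more than $m$ edges. If $\val(S,F)<m$, then $|S\setminus F|<m$, and hence $S\setminus F$ spans no heavy edge. This forces $H\subseteq F$ and $|F|>|H|+r-m=k$. Therefore $\OPT\ge m$.

Now let $S$ be any basis with $\val(S)>\ell+2$. If $S$ had a heavy edge in every block, it would have at most $r-m$ light edges. The adversary could delete these together with $H$, leaving weight at most $\ell$. So there is a block in which $S$ has only light edges. In this block, for each $u\in U$, the tree contains some edge $zu_j$; we choose one and put $\chi(u)=j$.

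Suppose that $\chi(u)=\chi(v)=j$ for some $uv\in A$. The adversary deletes all heavy edges except the $m$ edges $u_jv_j$ of this block, and all light edges of $S$ except $zu_j$ and $zv_j$ in this block. These are at most $|H|-m+r-2\le k$ edges. The surviving heavy edges are not in $S$ and are spanned by the two surviving edges of $S$. So the weight is at most $\ell+2$, a contradiction. Hence $\chi$ is proper.

If $\Gamma$ is 3-colorable, then by~\eqref{eq:gap} and Lemma~\ref{lem:complete}, a greedy completion of any $k^{1/2-\varepsilon}$-approximation has value greater than $\ell+2$. We can then read off a proper coloring in polynomial time.
\end{proof}

\subsection{The Complexity of the Exact Problem}

\begin{theorem}\label{thm:sigma}
For every fixed $\ell\ge1$ and with $k$ part of the input, the decision version of $(k,\ell)$-\RM\ in graphic matroids is $\Sigma_2^p$-complete. This holds even with at most three distinct weights.
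\end{theorem}

\begin{proof}
The problem lies in $\Sigma_2^p$ because $\val(S,F)$ can be computed in polynomial time. For hardness, let $\varphi(x,y)$ be a 3-CNF formula with at least one $x$-variable and at least one clause. It is $\Sigma_2^p$-complete to decide whether there is an assignment $\xi$ to $x$ such that $\varphi(\xi,y)$ is unsatisfiable~\cite{Sto,Wra}.

We first apply the usual reduction to cliques; compare the min-max clique problem of Ko and Lin~\cite{KL}. The graph $\Gamma=(U,A)$ has a group $\{p_i,q_i\}$ for each variable $x_i$, with labels $x_i$ and $\bar x_i$. For each clause, it has a group of vertices labeled by the literals of the clause. Two vertices are adjacent if they lie in different groups and their labels are not complementary. Let $c\ge2$ be the number of groups, and add isolated vertices so that $|U|\ge c+\ell+1$. An assignment $\xi$ \emph{blocks} the vertex of each pair $\{p_i,q_i\}$ whose label it makes false. Then $\varphi(\xi,y)$ is satisfiable if and only if $\Gamma$ has a $c$-clique without blocked vertices.

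Put
\[
N=\tbinom{c+1}{2},\qquad k=|A|+|U|,\qquad \tau=cN+\ell(N-1).
\]
Since $c\ge2$, we have
\begin{equation}\label{eq:N}
(c+1)(N-1)\ge cN\qquad\text{and}\qquad N-1\ge c^2/2 .
\end{equation}
The graph $G$ consists of $U$, a new vertex $z$, $N$ new leaves, and the following edges.
\begin{itemize}
\item The edges of $A$ are \emph{heavy} and have weight $\tau$.
\item The edges $zu$ for $u\in U$ and the edges $p_iq_i$ are \emph{medium} and have weight $N-1$. Each of them is present in $k+1$ parallel copies.
\item Each leaf is joined to $z$ by a \emph{light} edge of weight $c$.
\end{itemize}
By Lemma~\ref{lem:complete}, it suffices to consider spanning trees $S$. Every spanning tree consists of all light edges and $|U|$ other edges. If $S$ contains a heavy edge, the adversary can delete $A$, all medium edges of $S$, and one light edge. This leaves weight at most $c(N-1)+\ell(N-1)<\tau$. So we only need to consider trees without heavy edges.

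\emph{Claim. For such a tree, $\val(S)<\tau$ if and only if $\Gamma$ has a $c$-clique whose vertices are all adjacent to $z$ in $S$.}

Let $K$ be such a clique. Delete the heavy edges that do not lie inside $K$, the medium edges of $S$ that do not join $z$ to $K$, and all light edges. These are $|A|-\binom c2+|U|-c+N=k$ edges. All surviving heavy edges are spanned by the rest of $S$, so the weight is at most $(c+\ell)(N-1)<\tau$.

Conversely, let $|F|\le k$ and $\val(S,F)<\tau$. Let $T$ be the set of medium edges of $S\setminus F$, and let $t=|T|$. Let $j$ be the number of light edges in $F$, and let $h$ be the number of heavy edges spanned by $T$. All other heavy edges must lie in $F$. Hence $k\ge(|A|-h)+(|U|-t)+j$, that is, $j\le h+t$. Each deleted medium edge has a surviving parallel copy, so
\[
\tau>\bigl(t+\min\{\ell,|U|-t\}\bigr)(N-1)+c(N-j).
\]
By~\eqref{eq:N}, we have $|U|(N-1)\ge\tau$. So the minimum equals $\ell$, and
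\begin{equation}\label{eq:t}
t(N-1)<cj\le c\cdot\min\{N,\,h+t\}.
\end{equation}
Together with~\eqref{eq:N}, this gives $t\le c$.

Let $K\subseteq U$ be the set of vertices that $T$ connects to $z$, so $|K|\le t$. The other nontrivial components of $T$ are single edges $p_iq_i$, which span no heavy edge. Thus $h$ is the number of edges of $\Gamma$ inside $K$, and $h+t\le t(t+1)/2$. Now \eqref{eq:t} gives $t\ge1$ and $N-1<c(t+1)/2$. By~\eqref{eq:N}, it follows that $t=c$. Using \eqref{eq:t} once more, we get $h\ge N-c=\binom c2$. So $K$ is a $c$-clique. It contains no pair $\{p_i,q_i\}$, and therefore all its vertices are adjacent to $z$ in $T$. This proves the claim.

In a spanning tree without heavy edges, $z$ is adjacent to at least one vertex of each pair $\{p_i,q_i\}$ and to all vertices of $U$ outside these pairs. So for some assignment $\xi$, all unblocked vertices are adjacent to $z$. If $\val(S)\ge\tau$, the claim shows that $\varphi(\xi,y)$ is unsatisfiable. Conversely, let $\varphi(\xi,y)$ be unsatisfiable. Take the tree that consists of the light edges, one copy of each edge $p_iq_i$, and one edge from $z$ to each unblocked vertex. By the claim, its value is at least $\tau$.
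\end{proof}

\section{Conclusion and Future Research}

Unless $\PP=\NP$, the range $k\le\ell$ found in~\cite{HMMP} and the trivial case $\ell=0$ are exactly the budgets for which \RM\ is polynomial-time solvable. For a fixed ratio $k/\ell>1$, the best factor that an efficient algorithm can achieve is $k/\ell$. For a fixed difference $k-\ell\ge1$, the factor can be brought arbitrarily close to $1$. As a function of $k$ alone, the best factor is $k^{1/2\pm o(1)}$.

Some finer questions are not settled here. The factors $k/\ell$ and $\sqrt k$ are each optimal in their own parameter, but we do not know whether their minimum is optimal when, for instance, $\ell=\sqrt k$. Theorem~\ref{thm:optimal}(a) concerns algorithms that succeed with probability $2/3$, and it does not rule out a better guarantee in expectation. Theorem~\ref{thm:optimal}(b) uses an assumption stronger than $\PP\ne\NP$. Finally, we have not addressed the questions of~\cite{HMMP} on interval scheduling and stable sets with several deletions.

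\begin{thebibliography}{99}

\bibitem{BBL}
Y.~Beck, C.~B\"using, and I.~Ljubi\'c.
Exact methods for solving $k$-delete recoverable robust 0--1 problems under budgeted uncertainty.
arXiv:2609.29478, 2026.

\bibitem{BFGM}
M.~Bentert, F.~V. Fomin, P.~A. Golovach, and L.~Morelle.
Fault-tolerant matroid bases.
In \emph{ESA 2025}, LIPIcs 351, article 83, 2025.

\bibitem{DK}
D.~Dey and T.~Kavitha.
Low-cost arborescence under edge faults.
arXiv:2605.13800, 2026.

\bibitem{FS}
G.~N. Frederickson and R.~Solis-Oba.
Increasing the weight of minimum spanning trees.
\emph{Journal of Algorithms}, 33:244--266, 1999.

\bibitem{Fuj}
S.~Fujishige.
Theory of principal partitions revisited.
In \emph{Research Trends in Combinatorial Optimization}, pages 127--162. Springer, 2009.

\bibitem{Gale}
D.~Gale.
Optimal assignments in an ordered set: An application of matroid theory.
\emph{Journal of Combinatorial Theory}, 4:176--180, 1968.

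\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{GW}
C.~Gr\"une and L.~Wulf.
On the complexity of recoverable robust optimization in the polynomial hierarchy.
In \emph{MFCS 2025}, LIPIcs 345, article 52, 2025.

\bibitem{HMMP}
F.~Hommelsheim, N.~Megow, K.~Muluk, and B.~Peis.
Recoverable robust optimization with commitment.
\emph{Mathematical Programming}. Numbering as in arXiv:2306.08546.

\bibitem{HKZ}
M.~Hradovich, A.~Kasperski, and P.~Zieli\'nski.
The robust recoverable spanning tree problem with interval costs is polynomially solvable.
arXiv:1602.07422, 2016.

\bibitem{KL}
K.-I. Ko and C.-L. Lin.
On the complexity of min-max optimization problems and their approximation.
In \emph{Minimax and Applications}, pages 219--239. Kluwer, 1995.

\bibitem{LPT}
S.~Lendl, B.~Peis, and V.~Timmermans.
Matroid bases with cardinality constraints on the intersection.
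arXiv:1907.04741, 2019.

\bibitem{LLMS}
C.~Liebchen, M.~L\"ubbecke, R.~M\"ohring, and S.~Stiller.
The concept of recoverable robustness, linear programming recovery, and railway applications.
In \emph{Robust and Online Large-Scale Optimization}, pages 1--27. Springer, 2009.

\bibitem{Man}
P.~Manurangsi.
Almost-polynomial ratio Almost-ETH-hardness of approximating Densest $k$-Subgraph.
arXiv:1611.05991, revised version. An earlier version appeared in \emph{STOC 2017}.

\bibitem{MRV}
S.~M\"unch, S.~Raach, and S.~de~Vries.
Recoverable robust cardinality constrained maximization with commitment of a submodular function.
Optimization Online, July 2025.

\bibitem{Sch}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

\bibitem{Sto}
L.~J. Stockmeyer.
The polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3:1--22, 1976.

\bibitem{SF}
Z.~Svitkina and L.~Fleischer.
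Submodular approximation: Sampling-based algorithms and lower bounds.
\emph{SIAM Journal on Computing}, 40:1715--1737, 2011. Numbering as in arXiv:0805.1071.

\bibitem{WF}
N.~Weninger and R.~Fukasawa.
Interdiction of minimum spanning trees and other matroid bases.
arXiv:2407.14906, 2024.

\bibitem{Wra}
C.~Wrathall.
Complete sets and the polynomial-time hierarchy.
\emph{Theoretical Computer Science}, 3:23--33, 1976.

\end{thebibliography}
\end{document}
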